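# Faraday waves across the BEC–BCS crossover: growth rate, wavevector and threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the growth rate of Faraday waves in a radially driven cylindrical superfluid with a general equation of state, for drive frequencies up to the breathing resonance. For a class of equations of state wide enough to describe both sides of the BEC–BCS crossover, we prove that this rate never vanishes. We bound it from both sides in terms of the local adiabatic index and the group velocity, and we bound the error made by identifying the phase velocity with the speed of sound. At unitarity the rate extends to two-fluid hydrodynamics at any temperature and does not involve the condensate fraction. In a viscous model, the damping of the breathing mode fixes the threshold to within a factor 3.4 for every viscosity profile, and each e-fold of growth has a minimum cost in heating.

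## I. Introduction

Faraday waves are the subharmonic patterns that grow in a periodically driven fluid [1]. They were predicted for Bose–Einstein condensates (BECs) in Ref. [2] and observed in an elongated trap by Engels et al. [3]. Hernández-Rajkov et al. [4] then produced them in a $^6$Li superfluid with tunable interactions and used them to measure a speed of sound. That experiment left two questions open. The measured phase velocities were generally lower than expected, and no pattern appeared at unitarity. The proposed reasons for this absence were the small condensate fraction and heating. A recent review still points to the former [5].

On the theoretical side, Kagan and Maksimov [6] obtained the parametric decay of the breathing mode of a BEC into long-wavelength phonons. Later treatments reduce the problem to one dimension [7,8]. The Mathieu equation of Ref. [4] assumes a constant central density and averages the potential radially. For Fermi superfluids, Capuzzi and Vignolo [9] derived the wavevector for slow driving from a scaling solution, and followed the growth numerically at selected couplings (see also Ref. [10]). The scaling solution is exact only for a power-law equation of state, which the crossover does not have.

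Here we treat a general equation of state without a scaling ansatz, a one-dimensional reduction or a long-wavelength expansion. Our main result is the growth rate (18) with the bounds (19), which establish the instability for a whole class of equations of state. We work within hydrodynamics and to first order in the amplitude of the radial motion. All numbers come from evaluating explicit formulas.

Section II sets up the model and bounds the radial motion. Section III characterizes the resonant wave, and Section IV derives its growth rate. Section V treats finite temperature and viscosity at unitarity.

## II. Model and methods

We consider an axially uniform cloud and set the atomic mass and the static radial frequency $\omega_r$ to one. At zero temperature, the density and the velocity potential obey

$$
\partial_t n+\nabla\cdot(n\nabla\Phi)=0,\qquad
\partial_t\Phi+\tfrac12|\nabla\Phi|^2+\mu(n)+\tfrac12(1-\alpha\cos\Omega t)\,r^2=0, \tag{1}
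$$

where $\mu$ is measured from its zero-density value. These equations apply when $\mu\gg\hbar\omega_r$ and the pair-breaking energy is well above $\hbar\Omega$. We define the local sound speed and adiabatic index by

$$
c^2=n\frac{d\mu}{dn},\qquad \gamma(n)=\frac{d\ln c^2}{d\ln n}=\frac{dc^2}{d\mu}. \tag{2}
$$

Thus $\gamma=1$ in the BEC limit, and $\gamma=2/3$ at unitarity and in the BCS limit. Our only assumption on the equation of state is that $\gamma$ is continuous and, at the densities present in the cloud, lies in an interval $[\gamma_-,\gamma_+]$ with

$$
\gamma_-\ge\tfrac12,\qquad \gamma_+\le\tfrac65,\qquad \gamma_+\le\tfrac95\,\gamma_-. \tag{3}
$$

No monotonicity is required. A cloud has a definite sign of the scattering length $a$, so one may use $[1/2,9/10]$ for $a<0$ and $[2/3,6/5]$ for $a>0$.

The Lee–Huang–Yang equation of state has $c^2\propto n(1+16\sqrt{na_M^3/\pi})$, with molecular density $n$ and scattering length $a_M$. It satisfies (3) for $na_M^3\le\pi/576$, which includes the couplings at which Ref. [4] saw patterns. Evaluating the Monte Carlo fit of Ref. [11] at sample points gives $0.59\lesssim\gamma\le2/3$ for $a<0$ and $2/3\le\gamma\lesssim1.06$ for $a>0$. This is a check of (3), not a proof of it.

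From now on $n$, $c$, the pressure $P$ and $\chi=dn/d\mu=n/c^2$ denote equilibrium profiles, with $\mu=(R^2-r^2)/2$. A subscript 0 on a profile marks its value on the axis, and a prime is $d/dr$. Integrals without limits run over the cross section. We write $\langle\cdot\rangle$ for the density-weighted average, and $\langle\cdot\rangle_r$ for the same average restricted to radii larger than $r$.

Let $p=P/n$ and $w=P/(nc^2)$. Since $d(nc^2)/d\mu=(1+\gamma)n$ and $dP/d\mu=n$,

$$
\frac1{1+\gamma_+}\le w\le\frac1{1+\gamma_-},\qquad \frac{dp}{d\mu}=1-w\ge\frac13 . \tag{4}
$$

Hence $p\ge\mu/3$ and $P/P_0\ge(\mu/\mu_0)^3$, so that

$$
\frac{\langle r^2\rangle}{R^2}=\frac1{\mu_0P_0}\int_0^{\mu_0}P\,d\mu\ge\frac14 . \tag{5}
$$

The drive moves the fluid element at radius $r$ to $X=r+\xi(r)\cos\Omega t$. We introduce the dilatation $D=(r\xi)'/r$, the relative displacement $u=\xi/r$, and the relative amplitude of the rms radius, $\epsilon=\langle r\xi\rangle/\langle r^2\rangle$. The linearized Euler equation is $(nc^2D)'=-nr(\Omega^2u+\alpha)$. Integrating it from the edge gives

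$$
D=w\left(\Omega^2\langle u\rangle_r+\alpha\right),\qquad u=\frac1{r^2}\int_0^rD(r_1)\,r_1\,dr_1 . \tag{6}
$$

The map $D\mapsto w\langle u\rangle_r$ is compact and strictly positive. By the Perron–Frobenius (Krein–Rutman) theorem, its largest eigenvalue $\Omega_b^{-2}$ has a positive eigenfunction, which is the breathing mode. For $\Omega<\Omega_b$ and $\alpha>0$, iterating (6) converges to a positive solution. We treat together this forced motion and the free oscillation with $\Omega=\Omega_b$, $\alpha=0$. In both cases $D>0$.

Let $\Lambda=\Omega^2+\alpha/\epsilon$. Integrating by parts in the definition of $\epsilon$, and in the Euler equation multiplied by $r$, gives $\int PD=2\epsilon\int P$ and $\int nc^2D=\Lambda\epsilon\int P$. Therefore

$$
2(1+\gamma_-)\le\Lambda\le2(1+\gamma_+),\qquad \Omega^2\le\Lambda . \tag{7}
$$

Although $D$ is not uniform, it cannot differ much from $2\epsilon$. With $\beta=(1+\gamma_-)/(1+\gamma_+)$, which exceeds $3/4$ by (3),

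$$
\frac{\beta}{4-3\beta}\le\frac{D}{2\epsilon}\le\frac1{4\beta-3}. \tag{8}
$$

To prove this, let $d=\min D\le2\epsilon$. The function $r^2(u-d/2)$ is nonnegative and nondecreasing, so by (5)

$$
\langle u-d/2\rangle_r\ge R^{-2}\langle r^2(u-d/2)\rangle\ge\tfrac14(\epsilon-d/2).
$$

Equations (4), (6) and (7) then give

$$
D\ge w\Lambda\left(\tfrac14\epsilon+\tfrac38d\right)\ge\beta\left(\tfrac12\epsilon+\tfrac34d\right).
$$

Taking the minimum yields the lower bound. The same steps with $d=\max D$ reverse each inequality and give $D\le(\epsilon/2+3d/4)/\beta$, which yields the upper bound.

We follow axisymmetric perturbations in the frame that moves with the fluid, a device also used for mode coupling in pulsating stars [12]. The background density at $X(r,t)$ is $n/J$, with $J=XX'/r$. We write $\delta\Phi=\varphi(r,t)\cos kz$ and $\delta n=J^{-1}\rho(r,t)\cos kz$. A time derivative at fixed $r$ is a material derivative, so linearizing (1) gives

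$$
\partial_t\rho=-\frac1r\left(\frac{rn\varphi'}{X'^2}\right)'+k^2n\varphi,\qquad
\partial_t\varphi=-\frac{c^2(n/J)}{n}\,\rho ,
$$

where $c^2(n/J)$ is evaluated at the instantaneous density. These are Hamilton's equations for

$$
H=\frac12\int\left[n\left(\frac{\varphi'^2}{X'^2}+k^2\varphi^2\right)+\frac{c^2(n/J)}{n}\rho^2\right]. \tag{9}
$$

## III. Characterization of Faraday waves

For the cloud at rest, (9) gives the known multibranch problem [13–15],

$$
-\frac1r(rnf')'+k^2nf=\omega^2\chi f , \tag{10}
$$

with $f$ regular on the axis and at the edge. The Faraday wave belongs to the lowest branch, which has $f>0$. We normalize $\int\chi f^2=1$. The Hellmann–Feynman theorem gives the ratio of the group and phase velocities,

$$
s\equiv\frac{v_g}{v_{ph}}=\frac{k^2}{\omega^2}\int nf^2=1-\frac1{\omega^2}\int nf'^2 . \tag{11}
$$

The one-dimensional speed of sound is $c_1=\sqrt{p_0}$ [14]. Let $h=f'/f$ and

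$$
\kappa=\frac{\gamma_+\omega^2}{2(1+\gamma_+)} .
$$

For $\omega\le\Omega_b/2$, Eqs. (3) and (7) give $\omega^2\le11/10$ and $\kappa\le3/10$. We now show that, in this range,

$$
1<\frac{c_1^2}{v_{ph}^2}\le1+\kappa , \tag{12}
$$

and that at every radius

$$
\frac{2c^2h^2}{\omega^2}\le\frac{\gamma_+\omega^2(1+3\kappa)}4<0.95\,\gamma_- . \tag{13}
$$

The second inequality will control the sign of the growth rate.

First, $h\ge0$. Indeed,

$$
rnf'=\int_0^r(k^2c^2-\omega^2)\chi f\,r_1\,dr_1
$$

vanishes at $r=R$. Its integrand changes sign once, from positive to negative, because $c$ decreases outwards.

In terms of $h$, Eq. (10) reads $d[n(\omega^2-rh)]/d\mu=n(k^2-h^2)$. Integration from the edge gives $\omega^2-rh=p\,(k^2-\langle h^2\rangle_r)$. We define

$$
x=\frac p{p_0},\qquad y=\frac{rh}{\omega^2},\qquad E=\frac{p_0h^2}{\omega^2},
$$

so that $x$ runs from 0 at the edge to 1 on the axis. Evaluating the integrated equation on the axis and at a general radius gives

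$$
\frac{c_1^2}{v_{ph}^2}=1+\langle E\rangle,\qquad y=1-x+x\left(\langle E\rangle_r-\langle E\rangle\right). \tag{14}
$$

By (4), $r^2\ge2p_0(1-x)(1+\gamma_+)/\gamma_+$. Also $d\ln P/d\ln p=1/(1-w)\le3$, so $P/P_0\ge x^3$. Since $\langle E\rangle\ge(P/P_0)\langle E\rangle_r$, we obtain

$$
E\le\frac{\kappa y^2}{1-x},\qquad 0\le y\le(1-x)\left[1+(x+x^2+x^3)\langle E\rangle_r\right]. \tag{15}
$$

For $0<C\le1/3$ and $0\le x\le1$,

$$
1+C(x+x^2+x^3)\le\frac1{1-\lambda x},\qquad \lambda=\frac{3C}{1+3C}. \tag{16}
$$

This is equivalent to $1+x+x^2+3C(1-x^3)\le3$, and the left side is at most $3-(1-x)^2(1+x)$.

Let $E_*(r)$ be the maximum of $E$ on $[r,R]$. If $E_*(r)\le1/3$, then (15) and (16) with $C=1/3$ give $y\le2(1-x)/(2-x)$ on $[r,R]$. On that interval, therefore,

$$
E\le\frac{4\kappa(1-x)}{(2-x)^2}\le\kappa .
$$

So $E_*$ takes no value in $(\kappa,1/3]$. It is continuous, and $E_*\le\kappa$ at the edge, where $x=0$ and $y=1$. Hence $E\le\kappa$ everywhere, and (14) proves (12).

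We can now use (16) with $C=\kappa$. Together with $c^2\le(1+\gamma_+)p_0x$, it gives

$$
\frac{2c^2h^2}{\omega^2}\le\gamma_+\omega^2\frac{xy^2}{1-x}\le\gamma_+\omega^2\frac{x(1-x)}{(1-\lambda x)^2}\le\frac{\gamma_+\omega^2}{4(1-\lambda)} .
$$

This proves (13), because $1/(1-\lambda)=1+3\kappa$ and $\frac14\cdot\frac95\cdot\frac{11}{10}\cdot\frac{19}{10}<0.95$.

By (11), $\omega(k)$ increases strictly, and by (12) it reaches $\Omega/2$. The Faraday wavevector is thus unique. Its phase velocity always underestimates $c_1$, by less than 13%. The sign agrees with the deviation reported in Ref. [4], although other effects may contribute there.

For constant $\gamma$ the mode can be evaluated explicitly. Put $K=k^2R^2$ and $f\propto\sum_ja_j(r/R)^{2j}$ with $a_0=1$. Equation (10) gives a three-term recurrence. Its regular solution has ratios $q_j=a_j/a_{j-1}$ obeying

$$
q_j=\frac{K}{4j^2+K+(4j-2\omega^2)/\gamma-4(j+1)^2q_{j+1}},\qquad 4q_1=K-\frac{2\omega^2}\gamma . \tag{17}
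$$

For $\omega^2\le2$ this recursion preserves $0<q_j\le K/4j^2$. All the $a_j$ are therefore positive, and the series converges factorially. Six levels of the continued fraction give the following values at $\Omega=\Omega_b=\sqrt{2(1+\gamma)}$. The last column anticipates the growth rate $\sigma$ of Section IV.

| Regime | $K$ | $a_1,a_2,a_3,a_4$ | $v_{ph}/c_1$ | $s$ | $\sigma/\epsilon$ |
|---|---|---|---|---|---|
| BEC | 4.395 | 0.5989, 0.1144, 0.0107, 0.0006 | 0.954 | 0.905 | 0.452 |
| Unitary, BCS | 4.394 | 0.4735, 0.0774, 0.0065, 0.0003 | 0.974 | 0.944 | 0.279 |

In both regimes $kR=2.10$, so the pattern spacing is $3.00R$. The Floquet model of Ref. [4] gives $kR=2$ in the Thomas–Fermi limit, and its authors noted that it underestimates $k$. For their cloud at $1/k_Fa=7.1$, with $k_F$ that of the ideal trapped gas, $R\simeq8.7\,\mu$m. We then predict $k\simeq0.24\,\mu\mathrm m^{-1}$, against the reported value of about $0.25\,\mu\mathrm m^{-1}$.

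## IV. Floquet analysis and growth rate

Let the equation of state satisfy (3), let $0<\Omega\le\Omega_b$, and fix $k$ by $\omega(k)=\Omega/2$. To first order in $\epsilon$, and apart from isolated frequencies discussed below, the amplitude of the wave grows as $e^{\sigma t}$ with

$$
\sigma=\frac\omega4\int\left[\gamma\chi f^2D-\frac2{\omega^2}\,nf'^2\xi'\right]. \tag{18}
$$

With $\bar\gamma=\int\gamma\chi f^2$, this rate satisfies

$$
\frac{\beta}{4-3\beta}\,\sigma_0\le\sigma\le\frac{\sigma_0}{4\beta-3},\qquad
\sigma_0=\frac{\epsilon\omega}2\left(\bar\gamma-1+\frac{v_g}{v_{ph}}\right). \tag{19}
$$

Both bounds are equalities for a power-law equation of state. For the whole class (3), $\sigma>\epsilon\Omega/40$.

To derive (18), we expand (9) using

$$
X'^{-2}=1-2\xi'\cos\Omega t,\qquad c^2(n/J)=c^2(1-\gamma D\cos\Omega t).
$$

On the lowest branch, $\varphi=\hat\varphi(t)f$ and $\rho=\hat\rho(t)\chi f$, and

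$$
H=\tfrac12\omega^2(1-A\cos\Omega t)\hat\varphi^2+\tfrac12(1-B\cos\Omega t)\hat\rho^2,
$$

$$
A=\frac2{\omega^2}\int nf'^2\xi',\qquad B=\int\gamma\chi f^2D .
$$

The variable $Y=\hat\rho+i\omega\hat\varphi$ obeys

$$
\dot Y=-i\omega Y+\tfrac{i\omega}2\cos\Omega t\,\big[(A+B)Y+(B-A)Y^*\big].
$$

Setting $Y=Ze^{-i\Omega t/2}$ and averaging over a period gives

$$
\dot Z=-i\Delta Z+i\sigma Z^*,\qquad \Delta=\omega-\frac\Omega2,\qquad \sigma=\frac\omega4(B-A). \tag{20}
$$

The Floquet exponent is $\sqrt{\sigma^2-\Delta^2}$, which gives (18) at $\Delta=0$.

The couplings to the higher branches $\omega_j>\omega$ are of order $\epsilon$ and oscillate at $\omega_j\pm\omega\pm\Omega$. They contribute only at order $\epsilon^2$ unless $\omega_j=3\omega$. This happens only at isolated frequencies, because $\omega_j-3\omega$ is analytic for $k>0$ and positive as $k\to0$. The two tabulated cases are not exceptional, since there

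$$
\omega_1^2\le\Omega_b^2+k^2c_0^2<9\omega^2<4(1+2\gamma)\le\omega_2^2 ,
$$

where $4(1+2\gamma)$ is the value of $\omega_2^2$ at $k=0$.

A single such coincidence does not remove the instability. It adds a term $igZ_j$ to (20), together with $\dot Z_j=igZ$, where $g$ is real. The substitution $Z=e^{i\pi/4}x_1$, $Z_j=ie^{i\pi/4}x_2$ gives a real system with trace $\sigma$. The growth rate is then at least $\sigma/2$.

The two terms in (18) come from the modulation of the compressibility and of the radial inertia. They compete, so it remains to show that they cannot cancel. Using $\xi'=D-u$, we write

$$
B-A=\int\chi f^2\left(\gamma-\frac{2c^2h^2}{\omega^2}\right)D+\frac2{\omega^2}\int nf'^2u . \tag{21}
$$

The bracket is positive by (13), and $u$ depends on $D$ through a positive kernel by (6). Thus $B-A$ is a positive linear functional of $D$.

For $D\equiv1$ we have $u=1/2$, and by (11) the functional equals $\bar\gamma-1+s$. In general it therefore lies between $\min D$ and $\max D$ times this number. Inserting (8) proves (19).

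Finally, (11) and (13) give $1-s<\gamma_-/2$, so $\bar\gamma-1+s>1/4$. Since $\beta/(4-3\beta)>3/7$, we find $\sigma>3\epsilon\omega/56>\epsilon\Omega/40$.

For $\gamma=1$ and $s\to1$, Eq. (19) reduces to the known long-wavelength rate $\epsilon\omega/2$ [6,8]. At the breathing resonance the table shows that, at equal $\epsilon$, the unitary gas has 62% of the BEC rate.

Slow driving gives a closed form for any equation of state. As $\Omega\to0$, $f$ becomes constant, $A\to0$ and $D\to\alpha w$. The identity $\gamma w\chi=d[n(1-w)]/d\mu$ then gives

$$
\sigma\simeq\frac{\alpha\Omega}8\left(1-\frac{c_1^2}{c_0^2}\right). \tag{22}
$$

For a BEC this is $\alpha\Omega/16$. The Mathieu equation of Ref. [4] gives $\alpha\Omega/8$ in the Thomas–Fermi limit, and has no enhancement near $\Omega_b$.

## V. Unitary regime

The preceding result shows that the equation of state does not prevent Faraday waves at unitarity. We now examine the two remaining candidates, the non-condensed component and dissipation.

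At finite temperature we use Landau's dissipationless two-fluid equations [16], with entropy density $S$ and normal density $n_n$. In this theory, a discrete nondegenerate mode with $\omega(k)=\Omega/2$ and no further resonance grows at the rate

$$
\sigma=\frac{\epsilon\omega}2\left|\frac{v_g}{v_{ph}}-\frac13\right| . \tag{23}
$$

This holds at any temperature, for first and second sound alike. The parametric generation of second sound is known in helium [17].

To derive (23), note that the energy density $e(n,S)$ is homogeneous of degree $5/3$ at unitarity, and $n_n(n,S)$ of degree 1. The radial motion is then the scaling flow $X=b(t)r$, with $b=1+\epsilon\cos\Omega t$, uniform temperature and $\mathbf v_n=\mathbf v_s=\mathbf v$ [18].

Write $\delta\mathbf v_s=\nabla\varphi$ and $n_n(\mathbf v_n-\mathbf v_s)=S\nabla\psi$. The superfluid and momentum equations linearize to

$$
(\partial_t+\mathbf v\cdot\nabla)\varphi=-\delta\mu,\qquad(\partial_t+\mathbf v\cdot\nabla)\psi=-\delta T .
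$$

Relative to the moving background, the particle current is $n\nabla\varphi+S\nabla\psi$ and the entropy current is $S\nabla\varphi+(S^2/n_n)\nabla\psi$. The same equations describe the normal region, where $n_n=n$.

For the comoving amplitudes $\boldsymbol\varphi=(\varphi,\psi)$ and $\boldsymbol\rho=b^2(\delta n,\delta S)$, the steps leading to (9) now give

$$
H=\frac12\int\left[b^{-2}\boldsymbol\varphi'\cdot\mathsf M\boldsymbol\varphi'+k^2\boldsymbol\varphi\cdot\mathsf M\boldsymbol\varphi+b^{-4/3}\boldsymbol\rho\cdot\mathsf W\boldsymbol\rho\right],\qquad
\mathsf M=\begin{pmatrix}n&S\\S&S^2/n_n\end{pmatrix}.
$$

Here $\mathsf W$ is the equilibrium Hessian of $e$. The factor $b^{-4/3}$ follows because this Hessian is homogeneous of degree $-1/3$. By the Hellmann–Feynman theorem, the first term carries a fraction $1-s$ of the kinetic energy of the mode. Hence $A=2\epsilon(1-s)$ and $B=4\epsilon/3$, and (20) gives (23).

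Temperature and superfluid fraction enter (23) only through the dispersion relation, and the condensate fraction does not enter at all. The classical limit gives an explicit example. There the purely axial displacement $\zeta(t)\,e^{r^2/5T}\cos kz$, with $T$ the equilibrium temperature, is an analogue of the atmospheric Lamb wave [19]. It keeps the radial forces balanced at all times, and its axial equation of motion is

$$
\ddot\zeta+\tfrac53Tk^2b^{-4/3}\zeta=0 .
$$

It grows at $\sigma=\epsilon\omega/3$, compared with $0.305\,\epsilon\omega$ for the zero-temperature gas at the breathing resonance. A hydrodynamic gas with no condensate is thus no less unstable.

We turn to dissipation. We add to (1) a weak shear stress with an arbitrary viscosity profile $\eta(r)\ge0$, as is commonly done for trapped collective modes [20]. The bulk viscosity vanishes at unitarity [18]. This single-fluid model omits heat conduction and counterflow, and the rest of this section depends on it.

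To first order in $\eta$, an amplitude decays at the mean dissipated power divided by twice the mode energy. For the breathing mode and the Faraday wave this gives

$$
\Gamma_b=\frac23\,\frac{\int\eta}{\int nr^2},\qquad
\Gamma_F=\frac{\int\eta\,\Sigma}{\int n(f'^2+k^2f^2)}, \tag{24}
$$

$$
\Sigma=\tfrac13\left[\Big(f''-\frac{f'}r\Big)^2+(f''+k^2f)^2+\Big(\frac{f'}r+k^2f\Big)^2\right]+2k^2f'^2 .
$$

Because all the $a_j$ are positive, $\Sigma$ increases with $r$. At $\Omega=\Omega_b$, rescaling to $f(0)=1$, the tabulated coefficients give

$$
R^4\Sigma(0)=19.0,\qquad R^4\Sigma(R)=63.7,\qquad R^2\langle f'^2+k^2f^2\rangle=6.17 .
$$

We also have $\langle r^2\rangle=2R^2/7$. A term $-\Gamma_FZ$ is added to (20), so the threshold amplitude $\epsilon_c$ is set by $\sigma=\Gamma_F$. For every profile $\eta(r)$,

$$
1.32\le\frac{\Gamma_F}{\Gamma_b}\le4.43,\qquad 4.7\,\Gamma_b\le\epsilon_c\le16\,\Gamma_b . \tag{25}
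$$

The Faraday wave always decays faster than the mode that pumps it.

For $\Gamma_b\ll\Omega\ll1$ we have $f\simeq1+\omega^2r^2/2R^2$ and $K\simeq5\omega^2$. Then $R^4\Sigma\simeq24\omega^4$ is uniform, and the viscosity profile drops out:

$$
\Gamma_F\simeq\tfrac{18}{35}\,\Omega^2\Gamma_b,\qquad \epsilon_c\simeq\tfrac{108}{35}\,\Omega\Gamma_b . \tag{26}
$$

Now let the amplitude $\epsilon(t)$ vary slowly, and let $G$ be the total amplification of the wave. For any phase and detuning, $\ln G\le\int(\sigma-\Gamma_F)\,dt$. After a quench, as proposed in Ref. [4], $\epsilon=\epsilon_0e^{-\Gamma_bt}$. The amplification is then bounded at all times by

$$
\ln G\le\frac{\Gamma_F}{\Gamma_b}\left(\frac{\epsilon_0}{\epsilon_c}-1-\ln\frac{\epsilon_0}{\epsilon_c}\right),\qquad\epsilon_0>\epsilon_c . \tag{27}
$$

A sustained drive avoids this limit but heats the gas. The radial motion dissipates the power $\frac23\Omega^2\epsilon^2\int\eta$, and the equilibrium energy is $U=\frac5{14}R^2\int n$. The heat $Q$ therefore accumulates at the rate

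$$
\dot Q/U=\tfrac45\Gamma_b\Omega^2\epsilon^2 .
$$

Using $\sigma-\Gamma_F\le\sigma^2/4\Gamma_F$ and (23), we find for every envelope $\epsilon(t)$

$$
\frac QU\ge\frac{256}5\,\frac{\Gamma_b\Gamma_F}{(s-1/3)^2}\,\ln G . \tag{28}
$$

Equality holds for the resonant growing wave at constant $\epsilon=2\epsilon_c$, which is therefore the optimal amplitude. The minimum heat per e-fold, as a fraction of $U$, is at least $180\,\Gamma_b^2$ at the breathing resonance. For slow driving it is $59\,\Omega^2\Gamma_b^2$.

As an illustration, take the low-temperature rate $\Gamma_b\simeq0.014$ of Ref. [21] and attribute it to viscosity, although its origin is not established. At resonance the threshold then lies between 7% and 22% of the cloud radius. A quench with $\epsilon_0=0.2$ amplifies the wave by less than a factor 3.4, and each e-fold under sustained driving deposits at least 3.5% of $U$. Driving at $\Omega=0.5$ lowers that cost to about 0.3%. The price is a longer growth time, $1/\Gamma_F$, and the trap must be long enough that $\Omega/2$ stays well above the axial frequency.

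## VI. Conclusions

We have obtained the Faraday growth rate of a cylindrical superfluid for a general equation of state. Under condition (3), it is positive for drive frequencies up to the breathing resonance and obeys two-sided bounds that are exact for power laws. The phase velocity of the pattern lies below the one-dimensional speed of sound by a bounded amount.

At unitarity, hydrodynamic growth does not require a condensate. In the viscous model it is limited instead by a threshold and a heating cost, both set by the damping of the breathing mode. Reference [4] does not report that damping, so we cannot conclude that viscosity caused the absence of patterns there. Measuring it would test this explanation through (25) and (28). Axial confinement, quantum pressure, non-axisymmetric modes and nonlinear saturation remain outside our treatment.
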